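\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Can one compute the expected topology of\\ a random real hypersurface?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
In a real projective manifold of dimension $n$, the expected number of components of a given diffeomorphism type in a random hypersurface of degree $d$ grows like $d^{n/2}$, with a universal density. We prove that when $n\geq 6$, none of the nonzero densities is a computable number. Each of them solves the halting problem, and printing its first $N$ digits requires a program of length linear in $N$. The atoms of the Sarnak--Wigman measures are not computable either. In contrast, the density of components with a given total Betti number is computable in every dimension, and the density of simply connected components is computable if and only if $n\leq 4$.

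\section*{Introduction}

Let $X$ be a smooth real projective manifold of dimension $n\geq 2$ with non-empty real locus $\R X$, and let $(L,h)$ be a real Hermitian line bundle of positive curvature $\omega$. The $L^2$-product defined by $h$ and $\omega^n$ induces a Gaussian measure on the space of real sections $\sigma$ of $L^d$. Gayet and Welschinger \cite{GW1} asked for the expected topology of the real vanishing locus $\R C_\sigma$, and ended their paper with the problem of the exact value of its expected total Betti number. They later showed that the expected Betti numbers have order $d^{n/2}$, and that every closed connected hypersurface of $\R^n$ occurs as a component with this same order of growth \cite{GW2,GW3}. Their upper and lower constants are very far apart. Nazarov and Sodin \cite{NS1,NS2} proved that numbers of components obey exact asymptotic laws. Sarnak and Wigman \cite{SW} refined these, for band-limited functions, to a limit law for the diffeomorphism type of a component. These works leave the limits undetermined. Our purpose is to find out which of them can be determined at all.

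Denote by $\cH_n$ the countable set of diffeomorphism classes of closed connected hypersurfaces of $\R^n$. For $\cP\subset\cH_n$, let $N_\cP(\sigma)$ be the number of components of $\R C_\sigma$ whose class lies in $\cP$. The method of Nazarov and Sodin gives
\begin{equation}\label{limit}
\lim_{d\to\infty} d^{-n/2}\,\E(N_\cP)=\nu(\cP)\Vol(\R X),
\end{equation}
where the volume is taken for the K\"ahler metric of $\omega$ and $\nu$ is a finite measure on $\cH_n$ which only depends on $n$, see Proposition \ref{prop limit}. We call $\nu(\cP)$ the \emph{density} of $\cP$ and $\nu(\cP)/\nu(\cH_n)$ its \emph{frequency}. A real number is \emph{computable} if some algorithm returns, on input $N$, a rational number within $2^{-N}$ of it.

\begin{theorem}\label{theo main}
Let $n\geq 6$ and $\Sigma\in\cH_n$. Then the density $\nu(\Sigma)$ is not computable. It is Turing equivalent to the halting problem, and there is $\kappa>0$ such that for every large $N$, no program shorter than $\kappa N$ prints its first $N$ binary digits. The same holds for the frequency of $\Sigma$ and, as soon as $n\geq 5$, for the density and the frequency of simply connected components.
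\end{theorem}

For instance, the limiting proportion of spheres among the components of a Kostlan hypersurface of $\R P^6$ is transcendental. It is not a period, since periods are computable \cite{Yo}, and it is given by no integral or series that can be evaluated with a guaranteed error. The next theorem shows where computation remains possible.

\begin{theorem}\label{theo positive}
Let $n\geq 2$. The Nazarov--Sodin constant $\nu(\cH_n)$ is computable, and so is the density of components of any prescribed total Betti number. For every $\Sigma\in\cH_n$, the number $\nu(\Sigma)$ is the limit of a computable nondecreasing sequence of rationals. It is computable when $n\leq 4$.
\end{theorem}

The density of simply connected components is thus computable exactly when $n\leq 4$. Lower estimates for $\nu(\Sigma)$ can always be improved mechanically so as to converge to the true value, whereas for $n\geq 6$ upper estimates cannot.

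The same obstruction applies to the measures $\mu_{\mathcal C,n,\alpha}$ of \cite{SW}. These describe the components of random hypersurfaces for the real Fubini--Study measure when $\alpha=0$, and of monochromatic random waves when $\alpha=1$.

\begin{theorem}\label{theo SW}
Let $n\geq 6$ and let $\alpha\in[0,1]$ be computable. For every $\Sigma\in\cH_n$, the number $\mu_{\mathcal C,n,\alpha}(\{\Sigma\})$ is Turing equivalent to the halting problem.
\end{theorem}

These results concern counts of components. We do not evaluate the leading constant of the expected total Betti number of the whole hypersurface, so that this part of the problem of \cite{GW1} remains open.

The proofs have two ingredients. We first approximate $\nu$ in total variation by an explicit finite list of weighted algebraic hypersurfaces, see Theorem \ref{theo list}. We then attach to every program $p$ a hypersurface $\Sigma_p$ which is diffeomorphic to $\Sigma$ if and only if $p$ halts. It has bounded geometry in a tube whose length is linear in that of $p$, so that its density is at least exponentially small in the length of $p$, see Theorem \ref{theo programs}. A value of $\nu(\Sigma)$ known to this precision reveals whether $\Sigma_p$ contributes to it.

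The algorithmic unrecognizability of manifolds is due to Markov \cite{Ma} and, for spheres, to Novikov \cite[\S 10]{VKF}. Nabutovsky \cite{Na} brought it into real algebraic geometry. The closest precedent we know is the work of Nabutovsky and Ben-Av \cite{NB}, where it obstructs computations in a model of random triangulations. Our groups come from a construction of Gonz\'alez-Acu\~na, Gordon and Simon \cite{GGS}. The passage from the halting problem to incompressible digits is Chaitin's argument \cite{Ch}, in the form with a linear loss studied by Tadaki \cite{Ta}.

In Section \ref{sec densities} we define the densities and prove (\ref{limit}). Section \ref{sec effective} deals with their effective approximation and contains the proof of Theorem \ref{theo positive}. In Section \ref{sec programs} we construct the hypersurfaces $\Sigma_p$ and deduce Theorems \ref{theo main} and \ref{theo SW}. The letters $c$ and $C$ denote positive constants which may change from line to line.

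\tableofcontents

\section{Densities of connected components}\label{sec densities}

We begin with two deterministic lemmas. We apply them to stationary Gaussian fields, and then to random sections.

\subsection{Stability of zero sets}

Let $B_R\subset\R^n$ be the open ball of radius $R$ centered at the origin. For a smooth function $f$, set
$$\|f\|_R=\max_{\overline B_R}\max(|f|,|df|),\qquad \tau_R(f)=\min_{\overline B_R}\max(|f|,|df|).$$
When $\tau_R(f)>0$, let $n_\cP(f,R)$ be the number of components of $f^{-1}(0)$ which are contained in $B_R$ and whose class lies in $\cP$. We omit the index when $\cP=\cH_n$.

We shall use the following isotopy principle. Let $U\subset\R^n$ be compact and let $g$ satisfy $|g|\geq\epsilon$ on $\partial U$ and $\max(|g|,|dg|)\geq\epsilon$ on $U$. If $|f-g|<\epsilon$ and $|df-dg|<\epsilon$ on $U$, then $f^{-1}(0)\cap U$ and $g^{-1}(0)\cap U$ are isotopic closed hypersurfaces of the interior of $U$. Indeed, for $0\leq t\leq 1$, the zeros of $g+t(f-g)$ in $U$ are regular and avoid $\partial U$.

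\begin{lemma}\label{lemma retraction}
Let $0<t\leq\tau_{R+1}(f)$. There is a continuous map
$$r:\{x\in\overline B_R : |f(x)|<t\}\to f^{-1}(0)$$
which fixes the zeros of $f$ and satisfies $|r(x)-x|<1$.
\end{lemma}

\begin{proof}
Follow the flow of $\nabla f/|\nabla f|^2$ from $x$ for the time $-f(x)$. As long as the trajectory lies in $\overline B_{R+1}$, we have $|f|<t$, hence $|\nabla f|\geq t$. Its length is therefore at most $|f(x)|/t<1$, and it does not leave this ball. Let $r(x)$ be its endpoint.
\end{proof}

Assume that $\tau_{R+2}(g)>4\epsilon$. Call a component $U$ of $\{x\in\overline B_{R+1}:|g(x)|\leq\epsilon\}$ \emph{inner} if it is contained in $B_{R+1}$. The gradient flow identifies an inner component with $\Gamma_U\times[-\epsilon,\epsilon]$, where $\Gamma_U=U\cap g^{-1}(0)$ is a closed connected hypersurface. Let $k_\cP(g)$ be the number of inner components for which the class of $\Gamma_U$ lies in $\cP$.

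\begin{lemma}\label{lemma sandwich}
If $\tau_{R+2}(g)>4\epsilon$ and $\|f-g\|_{R+2}<\epsilon$, then for every $\cP\subset\cH_n$,
$$n_\cP(f,R)\leq k_\cP(g)\leq n_\cP(f,R+1).$$
\end{lemma}

\begin{proof}
By the isotopy principle, the zeros of $f$ in an inner component $U$ form one component of $f^{-1}(0)$, diffeomorphic to $\Gamma_U$. This gives the second inequality.

Conversely, a component $\Gamma\subset B_R$ of $f^{-1}(0)$ lies in some component $U$ of $\{|g|\leq\epsilon\}\cap\overline B_{R+1}$. On $U$ we have $|f|<2\epsilon<\tau_{R+2}(f)$, so that Lemma \ref{lemma retraction} applies. The set $r(U)$ is connected and contains $\Gamma$, hence equals $\Gamma$. It follows that $U\subset B_{R+1}$. Thus $U$ is inner and $\Gamma=U\cap f^{-1}(0)$, which gives the first inequality.
\end{proof}

\subsection{Stationary Gaussian fields}

\begin{definition}\label{def admissible}
A smooth centered stationary Gaussian field $F$ on $\R^n$ is admissible if its spectral measure $\rho$ is not supported in a hyperplane, if the moments $\int\xi^I d\rho$ are computable uniformly in the multi-index $I$, and if $\int\xi^{2I}d\rho\leq C^{|I|+1}I!$ for every $I$.
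\end{definition}

The \emph{Bargmann--Fock field}, of covariance $\exp(-\pi|x-y|^2/2)$, is admissible, since its spectral measure is Gaussian. So is the field whose spectral measure is uniform on $\{\alpha\leq|\xi|\leq1\}$, when $\alpha\in[0,1]$ is computable.

Let $F$ be admissible, and let $T_NF$ be its Taylor polynomial of degree $N$ at the origin. At every point, $\E|\partial^IF|\leq(C^{|I|+1}I!)^{1/2}$. Hence $F$ is almost surely the sum of its Taylor series, and for $R\geq1$,
\begin{equation}\label{taylor}
\E\|F-T_NF\|_R\leq\eta(N,R):=\sum_{|I|>N}\Big(\frac{C^{|I|+1}}{I!}\Big)^{1/2}(1+|I|)R^{|I|}.
\end{equation}
This explicit bound decays faster than any exponential in $N$. As in \cite{DL}, approximation by polynomials of low degree controls the local topology.

\begin{lemma}\label{lemma moments}
For $R\geq1$ and $0<t\leq1$, we have $\Pb(\tau_R(F)\leq t)\leq CR^nt^{1/(n+1)}$. In particular, $F^{-1}(0)$ is almost surely smooth. Moreover, the number $M$ of its components which meet $\overline B_1$ satisfies $\E(M^2)<\infty$.
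\end{lemma}

\begin{proof}
By stationarity, it suffices to prove the first assertion for $R=1$. Let $A\geq1$. Outside an event of probability $C/A$, the first two derivatives of $F$ are bounded by $A$ on $\overline B_2$. If in addition $\tau_1(F)\leq t$, then $\max(|F|,|dF|)\leq2t$ on a ball of radius $t/A$ contained in $\overline B_2$. The Gaussian vector $(F(x),dF(x))$ is nondegenerate, so that the subset of $\overline B_2$ defined by this inequality has expected volume at most $Ct^{n+1}$. By Markov's inequality, $\Pb(\tau_1(F)\leq t)\leq C/A+CtA^n$. Take $A=t^{-1/(n+1)}$.

Now set $t=2^{-N}$, and assume that $\tau_2(F)>t$ and $\|F-T_NF\|_1<t/2$. The set $S=\{|T_NF|\leq t/2\}\cap\overline B_1$ contains the zeros of $F$ in $\overline B_1$, and $|F|<t$ on $S$. By Lemma \ref{lemma retraction}, each component of $S$ meets at most one component of $F^{-1}(0)$. By Milnor's bound \cite[Theorem 3]{Mi1}, the set $S$ has at most $CN^n$ components. Therefore
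\begin{equation}\label{tail}
\Pb(M>CN^n)\leq C2^{-N/(n+1)}+2^{N+1}\,\E\|F-T_NF\|_1 ,
\end{equation}
and the right hand side decays exponentially.
\end{proof}

The barycenters of the compact components of $F^{-1}(0)$ whose class lies in $\cP$ form a stationary point process. We denote its intensity by $\nu_F(\cP)$. This defines a measure $\nu_F$ on $\cH_n$, which we write $\nu$ when $F$ is the Bargmann--Fock field.

\begin{lemma}\label{lemma density}
The measure $\nu_F$ is finite. For $R\geq2$ and every $\cP\subset\cH_n$,
$$0\leq\nu_F(\cP)-\frac{\E\, n_\cP(F,R)}{\Vol(B_R)}\leq\frac{C}{\sqrt R},$$
where $C$ only depends on $F$.
\end{lemma}

\begin{proof}
Let $M_x$ be the number of components which meet the closed unit ball centered at $x$. A component of diameter greater than $S$ is counted in $M_x$ for a set of points $x$ of volume at least $c\max(1,S)$. If its diameter is at most $D$ and its barycenter lies in $B_T$, these points lie in $B_{T+D+1}$. Integrate $\E(M_x)=\E(M)$ over this ball, and let $T$, then $D$, tend to infinity. We find that compact components of diameter greater than $S$ have intensity at most $C/\max(1,S)$. Taking $S=0$ shows that $\nu_F$ is finite.

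A component contained in $B_R$ has its barycenter in $B_R$. A component of diameter at most $S$ with barycenter in $B_{R-S}$ is contained in $B_R$. The two inequalities follow, with $S=\sqrt R$.
\end{proof}

\subsection{Asymptotics}

\begin{proposition}\label{prop limit}
For every $\cP\subset\cH_n$, the limit (\ref{limit}) holds.
\end{proposition}

\begin{proof}
At $x\in\R X$, choose real holomorphic coordinates, orthonormal at $x$, and a real holomorphic frame $e$ of $L$ with $-\log h(e,e)=\pi|z|^2+O(|z|^3)$. This can be done uniformly in $x$, see \cite{GW3}. Write $\sigma(z/\sqrt d)=c_df_{d,x}(z)e^d$, where $c_d>0$ is a normalizing constant. The covariance of $\sigma$ is a multiple of the Bergman kernel of $L^d$. By the scaling asymptotics of this kernel \cite{BSZ,MM}, for a suitable $c_d$,
$$\E\big(f_{d,x}(z)\overline{f_{d,x}(w)}\big)\longrightarrow\exp(\pi z\cdot\overline w),$$
uniformly in $x$ and on compact subsets of $\C^n\times\C^n$. Hence $f_{d,x}$ converges in law, with its derivatives on compact subsets of $\R^n$, to $\exp(\pi|y|^2/2)F(y)$, where $F$ is the Bargmann--Fock field. This limit has the same zeros as $F$.

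For large $d$ and uniformly in $x$, the vector $(f_{d,x},df_{d,x})$ has a bounded density at every point of $\overline B_3$. Cauchy's estimates bound the expected $C^2$-norm of $f_{d,x}$ on this ball and give $\E\|f_{d,x}-T_Nf_{d,x}\|_1\leq C4^{-N}$. These are the only properties used to prove (\ref{tail}). Thus, for fixed $R$, the number of components of $\R C_\sigma$ which meet the geodesic ball $B(x,R/\sqrt d)$ has a second moment bounded uniformly in $x$ and $d$. As in Lemma \ref{lemma density}, it follows that the expected number of components of diameter greater than $S/\sqrt d$ is at most $Cd^{n/2}/S$.

Let $n_{d,x}$ be the number of components with class in $\cP$ contained in $B(x,R/\sqrt d)$. These variables are uniformly integrable. Realize the convergence in law as an almost sure one, and apply Lemma \ref{lemma sandwich} with $g$ equal to the limit. We get
$$\E\,n_\cP(F,R-2)\leq\liminf_{d\to\infty}\E(n_{d,x})\leq\limsup_{d\to\infty}\E(n_{d,x})\leq\E\,n_\cP(F,R+2).$$
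A given component is counted in $n_{d,x}$ for a set of points $x$ of volume at most $(1+o(1))\Vol(B_R)d^{-n/2}$. This volume is at least $(1-o(1))\Vol(B_{R-S})d^{-n/2}$ when the component has class in $\cP$ and diameter at most $S/\sqrt d$. Integrate over $\R X$, take $S=\sqrt R$, and let $d$, then $R$, tend to infinity. Lemma \ref{lemma density} gives the result.
\end{proof}

\section{Effective approximation of the densities}\label{sec effective}

In this section we show that the only obstacle to computing a density is the recognition of the manifolds that it counts.

\subsection{Notations and result}

An \emph{explicit hypersurface} is a compact connected component of the real zero set of a polynomial $P\in\Q[x_1,\dots,x_n]$ along which $dP$ does not vanish, given by $P$ and a semi-algebraic formula. By the Weierstrass theorem and the isotopy principle, every class of $\cH_n$ contains one. We freely use the algorithms which decide first order sentences over the reals and compute connected components and triangulations of compact semi-algebraic sets \cite{BPR}.

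\begin{definition}
A subset $\cP\subset\cH_n$ is semi-decidable if some algorithm, given an explicit hypersurface, halts exactly when its class lies in $\cP$. It is decidable if both $\cP$ and its complement are semi-decidable.
\end{definition}

\begin{lemma}\label{lemma decidable}
There is an algorithm which, given two explicit hypersurfaces, halts exactly when they are diffeomorphic. Simple connectedness is semi-decidable, and having a prescribed total Betti number is decidable. When $n\leq4$, every singleton of $\cH_n$ is decidable.
\end{lemma}

\begin{proof}
Given $\Gamma$ and $\Gamma'$, search for a polynomial map $\phi:\R^n\to\R^n$ with rational coefficients such that each point of $\phi(\Gamma)$ has a unique nearest point in $\Gamma'$, and such that the resulting map $\Gamma\to\Gamma'$ is a $C^1$-diffeomorphism. For each $\phi$ this is a first order sentence. If the search succeeds, the two manifolds are $C^1$-diffeomorphic, hence diffeomorphic. Conversely, any good enough $C^1$-approximation of a diffeomorphism is a suitable $\phi$.

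A triangulation yields the Betti numbers and a finite presentation of the fundamental group. If this group is trivial, enumerating the consequences of the relations eventually proves it. Finally, the diffeomorphism problem for closed orientable manifolds of dimension at most three is decidable, see \cite{Ku} for dimension three.
\end{proof}

\begin{theorem}\label{theo list}
Let $F$ be admissible. There is an algorithm which, given $m$, returns explicit hypersurfaces $\Gamma_1,\dots,\Gamma_s$ and nonnegative rationals $q_1,\dots,q_s$ such that for every $\cP\subset\cH_n$,
$$\Big|\nu_F(\cP)-\sum_{j\,:\,\Gamma_j\in\cP}q_j\Big|\leq2^{-m}.$$
\end{theorem}

We draw the consequences of this theorem before proving it.

\begin{corollary}\label{cor criterion}
Let $F$ be admissible and let $\cP\subset\cH_n$ be semi-decidable.
\begin{enumerate}
\item From an algorithm semi-deciding $\cP$, one can compute a nondecreasing sequence of rationals converging to $\nu_F(\cP)$.
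\item If $\cP$ is decidable, then $\nu_F(\cP)$ is computable.
\item Assume that $\nu_F(\Sigma)>0$ for every $\Sigma\in\cH_n$. Then $\cP$ can be decided using as an oracle any sequence of rationals whose infimum is $\nu_F(\cP)$. In particular, $\nu_F(\cP)$ is computable if and only if $\cP$ is decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
For each $m$, enumerate the indices $j$ with $\Gamma_j\in\cP$, and subtract $2^{-m}$ from the partial sums of their weights. The numbers so obtained, for all $m$, have supremum $\nu_F(\cP)$. This proves the first assertion, and the second one is immediate.

For the third, let $\Gamma$ be an explicit hypersurface. By Lemma \ref{lemma decidable}, the set $\cP\cup\{\Gamma\}$ is semi-decidable, uniformly in $\Gamma$. Run the test for $\Gamma\in\cP$. In parallel, look for a lower approximation of $\nu_F(\cP\cup\{\Gamma\})$ which exceeds a term of the oracle sequence. Since $\nu_F(\Gamma)>0$, this search succeeds exactly when $\Gamma\notin\cP$.
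\end{proof}

Theorem \ref{theo positive} follows from Lemma \ref{lemma decidable} and the first two assertions of Corollary \ref{cor criterion}.

\subsection{Proof of Theorem \ref{theo list}}

Let $R\geq2$ be an integer, and set $A=R^{n+1}$ and $\epsilon=R^{-(n+1)^2}$. We first construct a random polynomial $P$, taking finitely many values in $\Q[x_1,\dots,x_n]$ with computable probabilities, such that
\begin{equation}\label{discrete}
\Pb(\|F-P\|_{R+2}\geq\epsilon)\leq1/A.
\end{equation}
Choose $N$ with $\eta(N,R+2)\leq\epsilon/(4A)$. By (\ref{taylor}), we have $\|F-T_NF\|_{R+2}<\epsilon/2$ outside an event of probability $1/(2A)$. The covariance matrix of the coefficients of $T_NF$ is computable. So is its nonnegative square root $J$, by uniform polynomial approximation of the square root function. After enlarging the probability space if $J$ is singular, the vector of coefficients equals $J\zeta$, where $\zeta$ is a standard Gaussian vector. Take a rational cube which contains $\zeta$ with probability at least $1-1/(2A)$. Divide it into rational cubes so small that on each of them $J\zeta$ stays within $\epsilon/2$ of one rational polynomial, for the norm $\|\cdot\|_{R+2}$. Let $P$ be this polynomial, and let $P=0$ outside the large cube. All these choices are effective, and (\ref{discrete}) holds.

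Call a value of $P$ \emph{retained} if $\tau_{R+2}(P)>4\epsilon$ and $k(P)\leq A$. This condition is decidable. Set $Y_\cP=k_\cP(P)$ if $P$ is retained and $Y_\cP=0$ otherwise. By Lemma \ref{lemma sandwich} and (\ref{discrete}),
$$\E(Y_\cP)\leq\E\,n_\cP(F,R+1)+1.$$
For the reverse inequality, consider the event
$$G=\{\|F-P\|_{R+2}<\epsilon,\ \ \tau_{R+2}(F)>5\epsilon,\ \ n(F,R+1)\leq A\}.$$
By (\ref{discrete}), Lemmas \ref{lemma moments} and \ref{lemma density} and Markov's inequality, its complement has probability at most $C/R$. On $G$, Lemma \ref{lemma sandwich} shows that $P$ is retained and that $Y_\cP\geq n_\cP(F,R)$. Covering $B_R$ by unit balls gives $\E(n(F,R)^2)\leq CR^{2n}$. Hence, by the Cauchy--Schwarz inequality,
$$\E(Y_\cP)\geq\E\,n_\cP(F,R)-CR^{n-1/2}.$$
Together with Lemma \ref{lemma density}, these inequalities give
$$\Big|\frac{\E(Y_\cP)}{\Vol(B_R)}-\nu_F(\cP)\Big|\leq\frac{C}{\sqrt R},$$
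where $C$ is an integer which depends neither on $R$ nor on $\cP$, and which we include in the algorithm.

Given $m$, choose $R$ with $C/\sqrt R\leq2^{-m-1}$. For each retained value $P_0$ of $P$, list the explicit hypersurfaces $\Gamma_U$ of its inner components, each with the weight $\Pb(P=P_0)/\Vol(B_R)$. Round these weights to nonnegative rationals with a total error at most $2^{-m-1}$. The resulting list has the required property. \qed

\section{Random components and the halting problem}\label{sec programs}

\subsection{Statement of the result}

Fix a universal Turing machine $\cU$. A \emph{program} is a binary word $p$, of length $|p|$. The Kolmogorov complexity $K(x)$ of a word $x$ is the least length of a program on which $\cU$ prints $x$. As usual, $\cU$ is chosen so that $K(\phi(x))\leq K(x)+C_\phi$ for every partial computable function $\phi$.

\begin{theorem}\label{theo programs}
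Let $n\geq5$ and $\Sigma\in\cH_n$. There is an algorithm which associates to every program $p$ an explicit hypersurface $\Sigma_p$ with the following properties.
\begin{enumerate}
\item We have $\pi_1(\Sigma_p)\cong\pi_1(\Sigma)*G_p$, where the group $G_p$ is trivial if and only if $\cU$ halts on $p$.
\item If $n\geq6$ and $\cU$ halts on $p$, then $\Sigma_p$ is diffeomorphic to $\Sigma$.
\item We have $\nu(\Sigma_p)\geq\exp(-C(|p|+1))$, where $C$ does not depend on $p$.
\end{enumerate}
\end{theorem}

The first two properties are a form of the theorems of Markov and Novikov. To obtain the third one, we arrange that $p$ only enters through one relation of linear length, and we realize this relation with finitely many tiles.

\subsection{A family of groups with one varying relation}

\begin{lemma}\label{lemma groups}
There are a finite connected complex $Y_0$ of dimension at most three, five elements of $G_0=\pi_1(Y_0)$, and words $r_p$ of length $4|p|+5$ in these elements and their inverses, computable from $p$, with the following properties. The complex $Y_p$ obtained by attaching a $2$-cell to $Y_0$ along $r_p$ has the integral homology of a point. Its fundamental group $G_p$ is trivial if and only if $\cU$ halts on $p$.
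\end{lemma}

\begin{proof}
Read a program $p$ as a positive word in two letters $a,b$. In the free group on $a,b,y$, the elements $y_p=pyp^{-1}$ belong to a free basis of the normal closure of $y$. The group
$$H=\langle a,b,y,z\mid [z,y_p]=1\text{ whenever $\cU$ halts on }p\rangle$$
is an HNN extension of this free group, hence is torsion free. By Britton's lemma \cite[Chapter IV]{LS}, the element $w_p=[z,y_p]$ is trivial if and only if $\cU$ halts on $p$. By Higman's theorem \cite{Hi}, the recursively presented group $H$ embeds in a finitely presented group. The latter embeds in a finitely presented perfect group $\Pi$, see \cite[\S3]{GGS}.

Following \cite[\S3]{GGS}, let $\Lambda_0$ be the double HNN extension of $\Pi\times\Pi$ with stable letters $s,t$ and relations
$$s^{-1}(1,g)s=(g,1),\qquad t^{-1}(1,g)t=(g,g)\qquad(g\in\Pi).$$
Killing $\Pi\times\Pi$ retracts $\Lambda_0$ onto the free group $\langle s,t\rangle$. Let $\Lambda$ be the HNN extension of $\Lambda_0$ with stable letter $v$ and relations $v^{-1}sv=s^2$ and $v^{-1}tv=t^2$. It is finitely presented, and we regard $H$ as a subgroup of $1\times\Pi\subset\Lambda$. We need three facts.

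(a) The element $v$ normally generates $\Lambda$. Indeed, killing $v$ kills $s$ and $t$, and then $\Pi\times\Pi$.

(b) We have $H_2(\Lambda)=0$ and $H_1(\Lambda)=\Z[v]$, and $H$ maps to zero in $H_1(\Lambda)$. Indeed, since $\Pi$ is perfect, $H_2(\Pi\times\Pi)=H_2(\Pi)^2$. The map $H_2(\Pi)^2\to H_2(\Pi\times\Pi)$ in the Mayer--Vietoris sequence of $\Lambda_0$ is $(\xi,\xi')\mapsto(\xi+\xi',-\xi)$, an isomorphism. Thus $H_2(\Lambda_0)=0$ and $H_1(\Lambda_0)=\Z[s]\oplus\Z[t]$. In the sequence of $\Lambda$, the map $H_1(\langle s,t\rangle)\to H_1(\Lambda_0)$ is then also an isomorphism.

(c) For every nontrivial $w\in H$, the elements $v$ and $w$ freely generate a free group. Indeed, $w$ has infinite order, and the retraction shows that none of its nonzero powers lies in $\langle s,t\rangle$. Britton's lemma applies.

Take a finite presentation complex of $\Lambda$. Its second homology is free and, by (b) and Hopf's theorem, consists of spherical classes. Attaching $3$-cells along a basis gives a complex $Y$ with fundamental group $\Lambda$ and the homology of a circle. Let $Y'$ be a second copy of $Y$, whose elements we denote with primes. Define $Y_0$ by attaching a $2$-cell to $Y\vee Y'$ along $v(a')^{-1}$. By (b), it has the homology of a circle, generated by $v'$. The five elements are $a,b,y,z,v'$, and we set $r_p=(v')^{-1}w_p$. This word generates $H_1(Y_0)$, so that $Y_p$ has the homology of a point.

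The group $G_p$ is the quotient of $\Lambda*\Lambda'$ by the relations $v=a'$ and $w_p=v'$, a device also used in \cite[\S4]{GGS}. If $w_p=1$, these relations kill $v'$, then $\Lambda'$ by (a), then $v$ and finally $\Lambda$. If $w_p\neq1$, then by (c) the group $G_p$ is an amalgamated product of $\Lambda$ and $\Lambda'$ over a free group of rank two, and is not trivial.
\end{proof}

\subsection{Realization in a tube}

\begin{lemma}\label{lemma tube}
Let $n\geq5$ and $\Sigma\in\cH_n$, and set $\ell=4|p|+5$. There are a positive integer $D$ and a rational $\delta\in(0,1)$, both independent of $p$, and smooth functions $u_p:\R^n\to\R$ with the following properties, where $Q_p=[-D,D]^{n-1}\times[-D,\ell+D]$.
\begin{enumerate}
\item The $C^2$-norm of $u_p$ is bounded independently of $p$. Its support lies within distance one of $Q_p$, it equals one on $\partial Q_p$, and $\max(|u_p|,|du_p|)\geq\delta$ on $Q_p$.
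\item The set $u_p^{-1}(0)\cap Q_p$ is a closed connected hypersurface which satisfies the first two conclusions of Theorem \ref{theo programs}.
\item An explicit hypersurface $\Sigma_p$ isotopic to it can be computed from $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $n=5$, replace $Y_0$ by its $2$-skeleton, which does not change the groups. In all cases $Y_0$ then has dimension $k\leq n-3$, with $2k-n+1\leq1$. The embedding theorem of Stallings and Wall \cite{Wa} states that a $(2k-n+1)$-connected map from a finite complex of dimension $k\leq n-3$ to a smooth $n$-manifold is homotopic to a simple homotopy equivalence onto a compact submanifold $W_0$ of codimension zero, with connected boundary and $\pi_1(\partial W_0)\cong\pi_1(W_0)$. We apply it to a constant map $Y_0\to\R^n$ and place $W_0$ in $\{x_n<-4\}$. By van Kampen's theorem, the complement of $W_0$ is simply connected.

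\emph{The fixed part.} Let $V\subset\R^{n-1}$ be a smooth regular neighborhood of a wedge of five circles. Since $n-1\geq4$, the closure $V^c$ of its complement is simply connected, and $\pi_1(\partial V)=\pi_1(V)$ is free on five letters. Join $W_0$ to the tube $V\times[-3,\ell+2]$ by a $1$-handle. Then attach five $2$-handles which identify these letters with the five elements of Lemma \ref{lemma groups}. All six handles can be embedded in $\{x_n<-2\}$, independently of $p$. Indeed, the complement in this half-space of $W_0$, the tube and the $1$-handle is simply connected, and $2$-discs in general position are embedded and disjoint because $n\geq5$. The resulting domain is homotopy equivalent to $Y_0$. Its boundary is obtained by surgery along five circles in $\partial W_0\,\#\,5(S^1\times S^{n-2})$, so that it has fundamental group $G_0$.

\emph{The tiles.} Fix a small half-disc in $V^c$ whose diameter lies in $\partial V$ and whose semicircle $\gamma$ is properly embedded, with endpoints $o$ and $o'$. For each of the five letters and each of their inverses $g$, choose a smooth loop $\alpha_g:[0,1]\to\partial V\setminus\{o'\}$, based at $o$ and constant near $0$ and $1$, which represents $g$. The arcs $\gamma\times\{0,1\}$, the segment $\{o'\}\times[0,1]$ and the graph of $\alpha_g$ form an embedded closed curve in the boundary of $V^c\times[0,1]$. This manifold is simply connected and has dimension at least five. The curve thus bounds a properly embedded square $\Delta_g$, which we take equal to $\gamma\times[0,1]$ near both ends.

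Write $r_p=g_1\cdots g_\ell$, and place a translate of $\Delta_{g_j}$ in $V^c\times[j-1,j]$ for each $j$. Close this strip with two fixed caps, in $V^c\times[-1,0]$ and $V^c\times[\ell,\ell+1]$, obtained by pushing the half-disc. The result is a properly embedded disc whose boundary lies on the tube and represents $r_p$. Add a $2$-handle along this disc and round the corners. We get a compact domain $W_p$ homotopy equivalent to $Y_0\cup_{r_p}e^2$. Its boundary results from one more surgery along a circle in a manifold of dimension at least four. It is therefore connected, with fundamental group $G_p$.

If $n\geq6$ and $\cU$ halts on $p$, then $W_p$ is contractible with simply connected boundary. It is then diffeomorphic to a ball by the $h$-cobordism theorem \cite[\S9]{Mi2}. Finally, place a small copy of $\Sigma$ in a ball of $\{x_n<-2\}$ disjoint from $W_p$, and join the domain that it bounds to $W_p$ by a $1$-handle in this half-space, independently of $p$. The boundary of the new domain $W_p'$ is a connected sum $\Sigma\,\#\,\partial W_p$. It satisfies the first two conclusions of Theorem \ref{theo programs}.

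\emph{The functions.} Thicken $\gamma$ and round the corners once and for all in $\R^{n-1}$, and extend these choices to each of the ten squares and to the two caps. The hyperplanes $x_n=0,1,\dots,\ell$ then cut $W_p'$ into translates of twelve fixed pieces, which all equal the same product near the cuts. For each piece, choose a function on the corresponding slab or half-space which is negative exactly in the interior of the domain, vanishes transversally exactly along $\partial W_p'$, and equals one outside a bounded set. We choose these twelve functions equal to one and the same function of $(x_1,\dots,x_{n-1})$ near the cuts. They glue to a smooth function on $\R^n$, equal to one outside the interior of $Q_p$ if $D$ is large. Multiply it by a cut-off function of bounded $C^2$-norm, equal to one on $Q_p$ and supported within distance one of it. The product $u_p$ satisfies the first two properties of the lemma, since there are only twelve models.

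For the last property, fix rational polynomials which approximate the twelve functions within $\delta/4$ in $C^1$-norm on the corresponding boxes. Given $p$, search for a rational polynomial which, on each of the $\ell+2$ boxes composing $Q_p$, is within $\delta/2$ of the appropriate translate of one of these. This condition is decidable, and the search succeeds by the Weierstrass theorem applied to $u_p$. By the isotopy principle, the zero set $\Sigma_p$ of this polynomial in $Q_p$ is isotopic to that of $u_p$.
\end{proof}

\subsection{Proof of Theorem \ref{theo programs}}

It remains to bound $\nu(\Sigma_p)$ from below. We use the barrier method of \cite{NS1,GW3}, with a cost linear in the length of the tube. The Bargmann--Fock field $F$ is the convolution of a white noise with $\theta(x)=2^{n/4}\exp(-\pi|x|^2)$. Thus, for $\phi\in L^2(\R^n)$, the function $\theta*\phi$ belongs to its Cameron--Martin space, with norm at most $\|\phi\|_{L^2}$. For every measurable symmetric set of functions $\mathcal S$, the Cameron--Martin formula and Jensen's inequality give
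\begin{equation}\label{CM}
\Pb(F-\theta*\phi\in\mathcal S)\geq\exp\big(-\tfrac12\|\phi\|_{L^2}^2\big)\,\Pb(F\in\mathcal S).
\end{equation}

Choose $A>0$ such that $\max(|F|,|dF|)\leq A$ on the unit cube with probability at least $1/2$. Let $\beta\geq1$, set $\lambda=4\beta A/\delta$, and take
$$\phi(x)=\frac{\lambda\,u_p(x/\beta)}{\int_{\R^n}\theta}.$$
The function $\lambda^{-1}(\theta*\phi)(\beta\,\cdot)$ is the convolution of $u_p$ with a Gaussian probability density of width $O(1/\beta)$. Since the $C^2$-norm of $u_p$ is bounded, we can fix $\beta$, independently of $p$, so that this function is within $\delta/4$ of $u_p$ in $C^1$-norm. Moreover, $\|\phi\|_{L^2}^2\leq C\ell$.

Let $\mathcal S$ be the set of functions $f$ such that $\max(|f|,|df|)\leq A$ on $\beta Q_p$. This box is covered by at most $C\ell$ unit cubes. By Royen's Gaussian correlation inequality \cite{Ro}, the probability of an intersection of symmetric convex events is at least the product of their probabilities. We apply it to the values of $(F,dF)$ at finitely many points and pass to a dense set of points. This gives $\Pb(F\in\mathcal S)\geq2^{-C\ell}$.

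By (\ref{CM}), we have $F-\theta*\phi\in\mathcal S$ with probability at least $\exp(-C\ell)$. On this event, $\lambda^{-1}F(\beta\,\cdot)$ is within $\delta/2$ of $u_p$ in $C^1$-norm on $Q_p$. By the isotopy principle, $F^{-1}(0)$ then has a component diffeomorphic to $\Sigma_p$ inside $\beta Q_p$. Its barycenter lies in this box, so that
$$\nu(\Sigma_p)\Vol(\beta Q_p)\geq\exp(-C\ell).$$
Since $\Vol(\beta Q_p)\leq C\ell$ and $\ell=4|p|+5$, the third conclusion follows. \qed

\subsection{Proof of the main results}

Let either $n\geq6$ and $\cP=\{\Sigma\}$, or $n\geq5$, $\Sigma=S^{n-1}$ and $\cP$ be the set of simply connected classes. In both cases $\cP$ is semi-decidable by Lemma \ref{lemma decidable}. By Grushko's theorem \cite{LS}, the group $\pi_1(\Sigma)*G_p$ needs more generators than $\pi_1(\Sigma)$ when $G_p$ is not trivial. Theorem \ref{theo programs} therefore gives
\begin{equation}\label{halting}
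\Sigma_p\in\cP\iff\cU\text{ halts on }p.
\end{equation}

\subsubsection{Proof of Theorem \ref{theo main}}

Let $\Omega$ be the density or the frequency of $\cP$, and let $\Omega_N$ be its binary expansion truncated $N$ digits after the point. The number $\nu(\cH_n)$ is positive and computable. From $\Omega_N$ we can thus compute $N$ and a rational $q$ such that
$$\nu(\cP)\leq q\leq\nu(\cP)+C2^{-N}.$$
By Theorem \ref{theo programs}, there is a rational $\kappa>0$ such that, for $N$ large enough, $\nu(\Sigma_p)>C2^{-N}$ whenever $|p|\leq2\kappa N$.

Given such a program $p$, run two processes in parallel. The first one runs $\cU$ on $p$. The second one computes the lower approximations of $\nu(\cP\cup\{\Sigma_p\})$ provided by Corollary \ref{cor criterion}, and stops if one of them exceeds $q$. If $\cU$ halts on $p$, this density equals $\nu(\cP)\leq q$ by (\ref{halting}), and only the first process stops. Otherwise it equals $\nu(\cP)+\nu(\Sigma_p)>q$, and only the second one stops. Hence $\Omega_N$ decides the halting of all programs of length at most $2\kappa N$, by an algorithm which does not depend on $N$.

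In particular, $\Omega$ computes the halting problem. Conversely, $\Omega$ is the supremum of a computable sequence of rationals. An oracle for the halting problem decides whether this sequence ever exceeds a given rational, and so computes $\Omega$.

Finally, from $\Omega_N$ we can list the outputs of all halting programs of length at most $2\kappa N$, and print the first word $x$ which is not in this list. Then
$$2\kappa N<K(x)\leq K(\Omega_N)+C,$$
so that $K(\Omega_N)\geq\kappa N$ for every large $N$. \qed

\subsubsection{Proof of Theorem \ref{theo SW}}

Let $F$ be the admissible field whose spectral measure is uniform on $\{\alpha\leq|\xi|\leq1\}$. The measure $\mu_{\mathcal C,n,\alpha}$ is constructed in \cite{SW} from the limiting numbers of components of each type per unit volume, for this field in large balls. By Lemma \ref{lemma density}, it equals $\nu_F/\nu_F(\cH_n)$. It charges every element of $\cH_n$, by \cite[Theorem 1.1]{SW} and, for $\alpha=1$, \cite{CS}.

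By Corollary \ref{cor criterion}, the positive number $\nu_F(\cH_n)$ is computable, and $\nu_F(\Sigma)$ decides the set $\{\Sigma\}$. By (\ref{halting}), it decides the halting problem. The converse follows as above from the first assertion of Corollary \ref{cor criterion}. \qed

\subsection{Final remarks}

1. Let $n\geq6$, and consider a recursively axiomatized theory, such as ZFC, assumed to prove only true arithmetical statements. The rationals $q$ for which it proves $\nu(\Sigma)<q$ can be enumerated. Their infimum is strictly greater than $\nu(\Sigma)$, since otherwise this number would be computable by Theorem \ref{theo positive}. A positive gap thus remains between all provable lower and upper estimates.

2. When $n=5$, every density $\nu(\Sigma)$ is positive by \cite{GW3}. Corollary \ref{cor criterion} then shows that the density of $S^4$ is computable if and only if the smooth $4$-sphere is algorithmically recognizable among closed hypersurfaces of $\R^5$. We do not address this recognition problem.

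3. The algorithm of Theorem \ref{theo list} is far too slow for numerical use. Is the Nazarov--Sodin constant $\nu(\cH_2)$, which counts the ovals of random plane curves, computable in a time polynomial in the number of digits?

\end{document}
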